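\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loz}{\mathcal{L}}
\newcommand{\Ps}{\widehat{\Psi}}

\title{3D permutations, sparse configurations\\ and spread-out simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a bijection between the $3$-permutations avoiding $(12,12)$ and $(4132,2431)$ and all sparse configurations of a triangle. It extends Schabanel's bijection for triangle bases to an exponentially larger class, and it cannot be extended further. We then show that the correspondence breaks down in every higher dimension. This disproves the spread-out simplices conjecture of Ardila and Billey.
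\end{abstract}

\section{Introduction}

This paper determines how far a recent correspondence between pattern avoiding permutations and sets of lattice points can be pushed, first in the plane and then in higher dimension.

A $3$-permutation is a pair $(\sigma,\tau)$ of permutations of the same size. Bonichon and Morel \cite{BoMo22} enumerated small pattern classes of such pairs and conjectured several bijections. One of them concerns \emph{triangle bases}, the sets of $n$ points that generate a triangle of size $n$ under a local filling rule \cite{SaSc23}. Schabanel \cite{Sch25} proved it: a map $\Gamma$ built from inversion numbers is a bijection from $Av_n((12,12),(312,231))$ to the triangle bases of size $n$. Elvey Price, Schabanel and Th\'evenin \cite{EST26} then showed that the common cardinality is asymptotic to $c\,n!\,e^{\sqrt{12n}}n^{5/12}$.

Triangle bases are special cases of \emph{sparse} (or \emph{spread-out}) configurations, which have at most $k$ points in each subtriangle of size $k$. Ardila and Billey \cite{AB07} proved that these are the bases of the matroid of lines of three generic flags in $\mathbb{C}^n$, and also the sets of holes of the lozenge tilings of a triangle. The image of $Av_n((12,12))$ under $\Gamma$ is exactly the set of sparse configurations, but $\Gamma$ is not injective there: it is noted in \cite{Sch25} that $(4132,2431)$ and $(4213,3241)$ have the same image. Our first result says that this one coincidence accounts for all the others.

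\begin{thm}\label{thm:main}
For every $n\geqslant1$, the map $\Gamma$ is a bijection, with an explicit inverse, from
\[Av_n((12,12),(4132,2431))\]
to the set of all sparse configurations of size $n$. It restricts to the bijection between $Av_n((12,12),(312,231))$ and triangle bases. The same holds with $(4213,3241)$ in place of $(4132,2431)$. Every pattern class inside $Av((12,12))$ on which $\Gamma$ is injective is contained in one of these two classes.
\end{thm}

The new class is larger than the old one by a factor $(e^2/2)^{n+o(n)}$. In fact it encodes slightly more than half of all $n$-point subsets of the triangle (Theorem~\ref{thm:count}). We also describe the fibres of the map from lozenge tilings to $3$-permutations, which proves Conjecture~1 of \cite{Sch25} (Theorem~\ref{thm:flips}).

All these objects exist in a simplex with $d$ corners, the triangle being the case $d=3$. Lozenge tilings become fine mixed subdivisions, and $Av((12,12))$ becomes the class of \emph{acyclic systems of permutations} of Ardila and Ceballos \cite{AC13}. Generalizing $\Gamma$ in this direction is proposed in \cite[Section~8.3]{Sch25}. An analogue of Theorem~\ref{thm:main} would require every sparse configuration to come from an acyclic system. This is the \emph{weak spread-out simplices conjecture} of \cite{AC13}. It would follow from the \emph{spread-out simplices conjecture} \cite[Conjecture~7.1]{AB07}, which states that every sparse configuration is the set of unit simplices of a fine mixed subdivision.

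The latter conjecture is known for $d=3$ \cite{AB07}, for $n=3$ \cite{AC13}, and for some special families \cite{San12,LY22}. Two related statements are known to fail. Yoo showed that the subdivision cannot always be taken regular (see \cite[Section~8.1]{AC13}). Santos \cite{San12} found an acyclic system that comes from no subdivision, but showed that its configuration does come from one. To our knowledge both conjectures have remained open for all $d\geqslant4$. We disprove them.

\begin{thm}\label{thm:counter}
For all $d\geqslant4$ and $n\geqslant13$, some sparse configuration of size $n$ in the simplex with $d$ corners is not the image of any acyclic system. In particular, it is not the set of unit simplices of any fine mixed subdivision.
\end{thm}

Theorem~\ref{thm:main} is proved by selecting, for each sparse configuration, the tiling with no counterclockwise cycle. This tiling was studied by Yao and Yudin \cite{YY26}. Our contribution is to recognize its permutation by a single pattern. For Theorem~\ref{thm:counter}, we arrange five groups of points in a ring, so that each passes a binary choice to the next and the choice comes back reversed. The proof needs no computer.

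\paragraph{Structure of the paper}
Section~\ref{sec:defs} fixes notation and states the results that we quote. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bij}. Section~\ref{sec:flips} treats hexagon flips and Section~\ref{sec:count} the enumeration. Section~\ref{sec:higher}, which depends only on Sections~\ref{sub:conf} and~\ref{sub:sys}, contains the counterexample. Section~\ref{sec:discu} lists remaining questions.

\section{Definitions and setting}\label{sec:defs}

\subsection{Configurations}\label{sub:conf}

Let $\eps_1,\dots,\eps_d$ be the unit vectors of $\N^d$. We write $|v|$ for the sum of the coordinates of $v$, and $\bigwedge S$ for the coordinatewise minimum of a set $S$ of vectors. Put
\[T_{n,d}=\{v\in\N^d : |v|=n-1\},\qquad T_n=T_{n,3}.\]
For $u\in\N^d$ with $|u|<n$, the set $\{v\in T_{n,d}: v\geqslant u\}$ is a \emph{subsimplex} of size $n-|u|$.

\begin{defin}
A \emph{configuration} of size $n$ is a set $K\subseteq T_{n,d}$ of $n$ points. It is \emph{sparse} if each subsimplex of size $k$ contains at most $k$ of its points. Equivalently, $|\bigwedge S|\leqslant n-|S|$ for all nonempty $S\subseteq K$.
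\end{defin}

A \emph{filling step} picks a set $\{w+\eps_1,\dots,w+\eps_d\}$ in which at least two points are present, and adds the missing ones. A configuration \emph{fills} if such steps produce all of $T_{n,d}$. The \emph{triangle bases} are the configurations that fill when $d=3$.

\subsection{Permutations and acyclic systems}\label{sub:sys}

A $3$-permutation \emph{contains} a pattern $(\alpha,\beta)$ if, on some common set of indices, its two permutations are order isomorphic to $\alpha$ and $\beta$. We write $Av_n(\cdots)$ for the $3$-permutations of size $n$ containing none of the listed patterns. A \emph{pattern class} is a set closed under taking patterns.

\begin{defin}[\cite{AC13}]
An \emph{acyclic system} on a finite set $X$ is a family of linear orders $<_{ij}$ on $X$, for distinct $i,j\in\{1,\dots,d\}$, such that $<_{ji}$ is the reverse of $<_{ij}$ and no pair satisfies $x<_{ij}y$, $x<_{jk}y$ and $x<_{ki}y$. We say that $x$ \emph{sees} $y$ \emph{in direction} $i$ if $x<_{ij}y$ for all $j\neq i$, and we call $U_i(x)$ the set of these $y$. The \emph{position} of $x$ is
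\[v_x=(|U_1(x)|,\dots,|U_d(x)|).\]
The map $\Gamma$ sends the system to $\{v_x: x\in X\}$.
\end{defin}

Systems are considered up to relabeling of $X$. For $x\neq y$, the tournament with an arc $i\to j$ when $x<_{ij}y$ is transitive, so it has a unique source. Hence the sets $U_i(x)$ partition $X\setminus\{x\}$. Transitivity of the orders gives
\begin{equation}\label{eq:trans}
y\in U_i(x)\quad\Longrightarrow\quad U_i(y)\subseteq U_i(x)\ \text{ and }\ v_y(i)<v_x(i).
\end{equation}

Let $\Delta$ be the convex hull of the $\eps_i$. A \emph{fine mixed subdivision} of $n\Delta$ is a polyhedral subdivision whose cells are Minkowski sums of $n$ faces of $\Delta$ lying in independent affine subspaces. Exactly $n$ cells are translates $v+\Delta$, and we record them by their vectors $v\in T_{n,d}$. We need only the following fact about these subdivisions.

\begin{thm}[{\cite[Sections 5--7]{AC13}, see also \cite[Section 2.3]{San12}}]\label{thm:AC}
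Every fine mixed subdivision of $n\Delta$ induces, along the edges of $n\Delta$, an acyclic system on $n$ elements. The unit simplices of the subdivision are the image of this system under $\Gamma$.
\end{thm}

For $d=3$, we identify $(\sigma,\tau)$ with the orders on $\{1,\dots,n\}$ given by
\[x<_{12}y\iff x<y,\qquad x<_{23}y\iff\tau(x)<\tau(y),\qquad x<_{31}y\iff\sigma(x)<\sigma(y).\]
Acyclicity then means avoiding $(12,12)$. Moreover $U_1(x)=\{y>x:\sigma(y)<\sigma(x)\}$ and $U_2(x)=\{y<x:\tau(y)>\tau(x)\}$, so $\Gamma$ is the map of \cite{Sch25} with a redundant third coordinate.

When $d=3$ we read directions modulo $3$. The directions in which two elements see each other determine all three orders on that pair, and our patterns take the following form.
\begin{itemize}
\item An occurrence of $\eta=(312,231)$ is a triple $h_1,h_2,h_3$ in which each $h_i$ sees the other two in direction $i$.
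\item An occurrence of $\omega=(4132,2431)$ is such a triple with a fourth element $z$, where $h_i$ sees $z$ in direction $i$ and $z$ sees $h_i$ in direction $i-1$. In $\omega$ itself, $(h_1,h_2,h_3,z)=(1,4,2,3)$.
\item An occurrence of $\overline\omega=(4213,3241)$ is the same with $i+1$ in place of $i-1$. In $\overline\omega$ itself, $(h_1,h_2,h_3,z)=(1,4,3,2)$.
\end{itemize}

\subsection{Lozenge tilings}

Let $d=3$. Draw $n\Delta$ as an equilateral triangle with corners $1,2,3$ in counterclockwise order, and call \emph{side $i$} the side opposite to corner $i$. Its upward unit cells are indexed by $T_n$. Its downward cells are indexed by $T_{n-1}$, the cell $w$ being adjacent to the upward cells $w+\eps_1$, $w+\eps_2$ and $w+\eps_3$. A \emph{tiling} of a configuration $K$ is a perfect matching of the downward cells with adjacent upward cells not in $K$. Matched pairs are \emph{rhombi}, and the cells of $K$ are \emph{holes}.

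The \emph{$i$-ray} of a hole starts at its center and leaves through the edge parallel to side $i$. It then crosses rhombi, from the midpoint of an edge to the midpoint of the opposite edge, until it reaches side $i$. Each rhombus lowers the $i$th coordinate by one. Each rhombus is crossed by exactly two rays, and these have different types.

The three rays of a hole form its \emph{tripod}. The tripod cuts the triangle into three \emph{sectors}, sector $i$ being the one containing corner $i$. The $i$-ray has sector $i-1$ on its left and sector $i+1$ on its right.

For holes $x$ and $y$ of a tiling $\loz$, put $x<_{ij}y$ if the tripod of $x$ comes before that of $y$ along the side running from corner $i$ to corner $j$. These orders form a $3$-permutation $\Ps(\loz)$.

\begin{thm}\label{thm:quoted}
\begin{enumerate}
\item[(i)] \emph{\cite[Theorem 6.2]{AB07}} A configuration in $T_n$ has a tiling if and only if it is sparse.
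\item[(ii)] \emph{\cite[Section 3 and Theorem 4.2]{AC13}} In a tiling, any two tripods cross exactly once. The image of $\Ps$ on tilings of size $n$ is $Av_n((12,12))$.
\end{enumerate}
\end{thm}

The next lemma is implicit in \cite{AC13,Sch25}.

\begin{lemma}\label{lem:see}
For distinct holes $x,y$ of $\loz$, the following are equivalent: the $i$-ray of $x$ crosses the tripod of $y$; the hole $x$ lies in sector $i$ of $y$; and $x$ sees $y$ in direction $i$. Consequently each hole $x$ is the cell $v_x$, and $\Gamma(\Ps(\loz))$ is the set of holes of $\loz$.
\end{lemma}
\begin{proof}
Each condition holds for exactly one $i$, so it suffices to derive the last two from the first. The other two rays of $x$ miss the tripod of $y$. So the sector of $y$ containing $x$ touches both sides other than side $i$, and it is sector $i$. On both of these sides, the tripod of $x$ is nearer to corner $i$ than that of $y$, so $y\in U_i(x)$. Finally, the $i$th coordinate of the hole $x$ is the number of rhombi on its $i$-ray, which is $|U_i(x)|$.
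\end{proof}

\section{The bijection}\label{sec:bij}

\subsection{Cycles}

Orient all rays away from their holes. This makes their union a plane directed graph, with a crossing in each rhombus. A \emph{cycle} of $\loz$ is a simple directed cycle of this graph. It is \emph{positive} if it runs counterclockwise.

Cycles can also be read on the honeycomb graph of cell centers. Orient matched edges from the downward to the upward cell, and all other edges the opposite way. The cycles of $\loz$ correspond, with the same orientation, to the directed cycles of this graph, which are the alternating cycles of the matching. \emph{Flipping} a cycle exchanges its matched and unmatched edges. It gives another tiling of the same configuration, in which the cycle is reversed.

A \emph{hexagon} is a cycle through the six cells around a vertex of the grid. Before and after its flip, each of the three rays meeting it enters through the same edge and leaves through the opposite one. So a hexagon flip preserves $\Ps$.

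Let $\Phi(\loz)=\sum\det(p,q)$, the sum running over all arcs $p\to q$ of the oriented honeycomb graph. By the shoelace formula, flipping a positive cycle strictly decreases $\Phi$.

The next two lemmas are, in substance, those of \cite[Section~5]{YY26}. The first also belongs to the general theory of \cite{Propp}. We prove them in the form that we need.

\begin{lemma}\label{lem:min}
Every sparse configuration $K$ has exactly one tiling $\loz_K$ without a positive cycle.
\end{lemma}
\begin{proof}
A tiling exists by Theorem~\ref{thm:quoted}, and one minimizing $\Phi$ has no positive cycle. Two distinct tilings of $K$ differ along an alternating cycle. This is a cycle of both tilings, with opposite orientations, so it is positive in one of them.
\end{proof}

At a crossing, a cycle either stays on its ray or \emph{switches} to the other one. Where an $i$-ray meets an $(i+1)$-ray, their directions are $\eps_{i+2}-\eps_i$ and $\eps_{i+2}-\eps_{i+1}$. So a switch from type $i$ to type $i+1$ is a left turn by $60^\circ$, and the opposite switch is a right turn.

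An $i$-ray always makes an angle of $\pm30^\circ$ with the outer normal to side $i$, and consecutive normals differ by $120^\circ$. The changes in this deviation cancel around a cycle. The total turning is therefore $120^\circ$ times the number of left switches minus the number of right switches. Hence
\begin{equation}\label{eq:turn}
\#\{\text{left switches}\}-\#\{\text{right switches}\}=
\begin{cases}3&\text{for a positive cycle,}\\-3&\text{otherwise.}\end{cases}
\end{equation}
A \emph{trigon} is a cycle with exactly three switches. Its three sides lie on rays of the three types.

\begin{lemma}\label{lem:trigon}
Let $Z$ be a positive cycle of $\loz$ enclosing the least area. Then $Z$ is a trigon. If it encloses no hole, it is a hexagon.
\end{lemma}
\begin{proof}
Suppose that an arc leaves a vertex $p$ of $Z$ towards the interior. Its ray ends on the boundary of the triangle, so it returns to $Z$, first at some vertex $q\neq p$. This piece of ray, followed by the part of $Z$ from $q$ to $p$, is a positive cycle of smaller area. So no such arc exists.

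At a right switch, the ray that $Z$ leaves would continue on the left of $Z$, which is the interior. Thus $Z$ has no right switch, and it is a trigon by \eqref{eq:turn}.

Any other ray meeting $Z$ must cross it outwards and can never enter it, so it starts at a hole inside $Z$. If there is no such hole, then $Z$ consists of three rhombi. It is then a $6$-cycle of the honeycomb graph, that is, a hexagon.
\end{proof}

\subsection{Trigons and patterns}

\begin{lemma}\label{lem:topattern}
If $\loz$ has a trigon, then $\Ps(\loz)$ contains $\eta$. If $\loz$ has a positive trigon enclosing a hole, then $\Ps(\loz)$ contains $\omega$.
\end{lemma}
\begin{proof}
Let the sides of the trigon $Z$ lie on rays $\rho_1,\rho_2,\rho_3$, where $\rho_i$ is the $i$-ray of a hole $h_i$. These rays cross pairwise, so the $h_i$ are distinct. By Lemma~\ref{lem:see}, each $h_i$ sees the other two in direction $i$. This is $\eta$.

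Now let $Z$ be positive, with a hole $z$ inside. The tripods of the $h_i$ meet only at the corners of $Z$. At each corner $Z$ turns left, so the two arcs not in $Z$ lie outside it. Hence these tripods avoid the interior of $Z$. The interior thus lies in one sector of $h_i$, namely the one on the left of $\rho_i$. So $z$ sees $h_i$ in direction $i-1$.

The $(i-1)$-ray of $z$ has to leave $Z$, and among the three tripods it crosses only that of $h_i$. So it crosses $\rho_i$, and $h_i$ sees $z$ in direction $i$. This is $\omega$.
\end{proof}

\begin{lemma}\label{lem:tocycle}
If $\Ps(\loz)$ contains $\eta$, then $\loz$ has a cycle. If $\Ps(\loz)$ contains $\omega$, then $\loz$ has a positive cycle.
\end{lemma}
\begin{proof}
Take an occurrence $h_1,h_2,h_3$ of $\eta$, and let $\rho_i$ be the $i$-ray of $h_i$. By Lemma~\ref{lem:see} these rays cross pairwise. Let $p_i$ be the crossing of $\rho_i$ and $\rho_{i+1}$.

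Consider the sectors of $h_{i-1}$. The ray $\rho_i$ passes from sector $i$ to sector $i+1$ at $p_{i-1}$. The ray $\rho_{i+1}$ passes from sector $i+1$ to sector $i$ at $p_{i+1}$. Both contain $p_i$. So $p_i$ comes after $p_{i-1}$ on $\rho_i$ if and only if it comes before $p_{i+1}$ on $\rho_{i+1}$. The three segments between the $p_i$ are therefore coherently oriented, and they form a cycle.

Suppose that $z$ completes the triple to an occurrence of $\omega$, and consider the sectors of $z$. The ray $\rho_i$ starts in sector $i$. It crosses the tripod of $z$ once, on the $(i-1)$-ray, and so ends in sector $i+1$. Since $p_i$ lies on both $\rho_i$ and $\rho_{i+1}$, it is in sector $i+1$. Hence $\rho_i$ visits $p_{i-1}$ before $p_i$. The cycle switches from type $i$ to type $i+1$ at each $p_i$, so it is positive by \eqref{eq:turn}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

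We show that the inverse of $\Gamma$ is $K\mapsto\Ps(\loz_K)$. The tiling $\loz_K$ is obtained from any tiling of $K$ by flipping positive cycles until none is left. It can also be computed in polynomial time as a minimum weight perfect matching, since $\Phi$ is an affine function of the matching.

Let $K$ be sparse. Then $\Ps(\loz_K)$ avoids $(12,12)$ by Theorem~\ref{thm:quoted} and avoids $\omega$ by Lemma~\ref{lem:tocycle}. Its image under $\Gamma$ is $K$ by Lemma~\ref{lem:see}.

Conversely, let $\pi$ avoid $(12,12)$ and $\omega$. By Theorem~\ref{thm:quoted} there are tilings $\loz$ with $\Ps(\loz)=\pi$. Choose one that minimizes $\Phi$. Its set of holes is $K=\Gamma(\pi)$, which is therefore sparse. Suppose that $\loz$ has a positive cycle. By Lemma~\ref{lem:trigon}, a smallest one is a trigon. It encloses no hole by Lemma~\ref{lem:topattern}, so it is a hexagon. Flipping it preserves $\Ps$ and decreases $\Phi$, a contradiction. Hence $\loz=\loz_K$ and $\pi=\Ps(\loz_K)$. This proves that $\Gamma$ is a bijection.

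We next identify the preimage of the triangle bases. Lemma~\ref{lem:trigon} and its mirror image show that a tiling with a cycle has a trigon. So by Lemmas~\ref{lem:topattern} and~\ref{lem:tocycle}, $\Ps(\loz_K)$ avoids $\eta$ if and only if $\loz_K$ has no cycle.

If $\loz_K$ has no cycle, its rhombi can be listed compatibly with the arcs. Adding their upward cells in that order is a sequence of filling steps, so $K$ is a basis. Conversely, filling a basis takes $\binom n2$ steps and so uses each downward cell exactly once. Matching each downward cell with the point it adds gives a tiling whose arcs follow the order of the steps. This tiling has no cycle, so the basis is sparse and the tiling is $\loz_K$. Since $\omega$ contains $\eta$, the bijection restricts as claimed.

Exchanging the directions $1$ and $2$ preserves sparsity, filling and $\eta$, and exchanges $\omega$ with $\overline\omega$. This gives the statement for $\overline\omega$. Finally $\Gamma(\omega)=\Gamma(\overline\omega)$. A pattern class on which $\Gamma$ is injective therefore omits one of these two patterns, and all its members avoid that pattern. \qed

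\section{Hexagon flips}\label{sec:flips}

Hexagon flips are the GD-flips of size $0$ of \cite{YY26}, so the next statement is Conjecture~1 of \cite{Sch25}. The proof uses the classical encoding of tilings by disjoint paths \cite{LRS01,AB07}.

\begin{thm}\label{thm:flips}
Two tilings have the same image under $\Ps$ if and only if they are connected by hexagon flips. Thus $Av_n((12,12))$ is in bijection with the flip classes of tilings of size $n$.
\end{thm}
\begin{proof}
We have seen that hexagon flips preserve $\Ps$. Let $\loz\neq\loz'$ have the same image, and number the holes of each tiling according to $<_{12}$. By Lemma~\ref{lem:see}, hole $x$ is the same cell $v_x$ in both.

For $0\leqslant t\leqslant v_x(3)$, the $3$-ray of $x$ in $\loz$ visits one upward cell with third coordinate $t$. Let $g_x(t)$ be the second coordinate of this cell. Then
\[g_x(0)=x-1,\qquad g_x(t-1)-g_x(t)\in\{0,1\},\qquad g_y(t)<g_x(t)\ \text{ for } y<x,\]
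wherever these values are defined. Any such family of paths starting at the holes comes from exactly one tiling, in which each upward cell $v$ off the paths is matched with the downward cell $v-\eps_3$. Define $g'_x$ in the same way from $\loz'$. It agrees with $g_x$ at both ends.

After possibly exchanging the tilings, $g_x(t)>g'_x(t)$ for some $x$ and $t$. Take the least such $x$, and a maximal interval $[t_0,t_1]$ on which $g_x>g'_x$. Maximality forces $g_x(t_1)=g_x(t_1+1)+1$ and $g_x(t_0-1)=g_x(t_0)$. So some $t\in[t_0,t_1]$ satisfies
\[g_x(t-1)=g_x(t)=g_x(t+1)+1.\]
Lower $g_x(t)$ by one. The result is still a path. It avoids the other paths, because $g_x(t)-1\geqslant g'_x(t)>g'_y(t)\geqslant g_y(t)$ for $y<x$. The change affects the six cells around one vertex, so it is a hexagon flip. It decreases $\sum_{x,t}|g_x(t)-g'_x(t)|$, and we conclude by induction.
\end{proof}

\section{Enumeration}\label{sec:count}

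\begin{thm}\label{thm:count}
Let $p\approx0.7968$ be the positive solution of $p=1-e^{-2p}$. A uniformly random configuration in $T_n$ is sparse with probability tending to $p^3\approx0.5059$. Hence
\[|Av_n((12,12),(4132,2431))|\sim\frac{p^3}{\sqrt{2\pi n}}\left(\frac{en}{2}\right)^n .\]
\end{thm}
\begin{proof}
Call a subtriangle of size $k$ \emph{overfull} if it contains more than $k$ points. This is impossible for $k=1$ and for $k=n$. The subtriangle covers a proportion $q=k(k+1)/(n(n+1))$ of $T_n$.

For $2\leqslant k\leqslant n/6$, it is overfull with probability at most $\binom{n}{k+1}q^{k+1}\leqslant(ek/n)^{k+1}$. There are at most $n^2$ subtriangles of each size, so this range contributes $O(1/n)$ in total.

For $k>n/6$ and $n\geqslant6$, put $m=n-k$. The number of points outside the subtriangle is hypergeometric, with mean $m(1+k/(n+1))\geqslant8m/7$. By the Chernoff bound, which holds for sampling without replacement \cite{Hoe63}, this number is less than $m$ with probability at most $e^{-m/128}$. There are $\binom{m+2}{2}$ such subtriangles. So the contribution of the sizes with $m>M$ tends to $0$ as $M\to\infty$, uniformly in $n$.

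Now fix $M$, and let $\xi_{i,t}$ count the points whose $i$th coordinate is $t$. With probability $1-O(1/n)$, no point has two coordinates smaller than $M$. In that case, no subtriangle with $m\leqslant M$ is overfull if and only if
\[\xi_{i,0}+\dots+\xi_{i,m-1}\geqslant m\qquad\text{for all } i \text{ and all } 1\leqslant m\leqslant M.\]
The variable $\xi_{i,t}$ involves $n-t$ cells, each occupied with probability $2/(n+1)$. By their factorial moments, the $\xi_{i,t}$ with $t<M$ converge jointly to independent Poisson variables of mean $2$. For one value of $i$, the limiting probability of the displayed event decreases, as $M\to\infty$, to the survival probability of a Galton--Watson tree with Poisson$(2)$ offspring. This probability is $p$, which proves the first claim.

The second claim follows from Theorem~\ref{thm:main} and $\binom{n(n+1)/2}{n}\sim(en/2)^n/\sqrt{2\pi n}$.
\end{proof}

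\section{Higher dimensions}\label{sec:higher}

\subsection{Tight sets}

Consider an acyclic system on an $n$-element set $X$, with $d=4$. For a nonempty $S\subseteq X$, put $u_S=\bigwedge\{v_x:x\in S\}$, and call $S$ \emph{tight} if $|u_S|=n-|S|$. The members of a tight set all see the rest of $X$ in the same way.

\begin{lemma}\label{lem:tight}
Let $S$ be tight. Then $S_i=U_i(x)\setminus S$ does not depend on $x\in S$. The sets $S_1,\dots,S_4$ partition $X\setminus S$, and $|S_i|=u_S(i)$. Moreover, for every $y\in S_i$,
\begin{equation}\label{eq:rules}
v_y(i)<u_S(i)\qquad\text{and}\qquad U_i(y)\subseteq S_i .
\end{equation}
\end{lemma}
\begin{proof}
Fix $x\in S$ and $i$. Choose $x'\in S\cap(U_i(x)\cup\{x\})$ with the smallest $i$th coordinate. By \eqref{eq:trans}, $U_i(x')\subseteq U_i(x)\setminus S$, so $|U_i(x)\setminus S|\geqslant u_S(i)$. Summing over $i$ gives $n-|S|$ on both sides, so equality holds for each $i$.

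Let $x,y\in S$ be distinct, with $y\in U_i(x)$ and $x\in U_j(y)$. Then $i\neq j$. By \eqref{eq:trans} and the equality of sizes, $x$ and $y$ see the same elements of $X\setminus S$ in direction $i$, and likewise in direction $j$. Let $W$ be the rest of $X\setminus S$, and let $k,l$ be the other two directions. In the order $<_{kl}$, the set $U_k(x)$ lies above $x$ and $U_l(x)$ lies below $x$. So $U_k(x)\setminus S$ consists of the $u_S(k)$ largest elements of $W$. The same is true for $y$, which proves the first claim.

Finally, take $x\in S$ with $v_x(i)=u_S(i)$. Then $U_i(x)=S_i$, and \eqref{eq:rules} follows from \eqref{eq:trans}.
\end{proof}

\subsection{A sparse configuration in the tetrahedron}

Let $K^*\subseteq T_{13,4}$ consist of the following thirteen points, grouped in five \emph{blocks}.
\[
\begin{array}{c|c|lll}
\text{block }S& u_S=\bigwedge S&\multicolumn{3}{c}{\text{points}}\\\hline
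A&(1,2,0,8)&a_1=(1,3,0,8)&a_2=(2,2,0,8)&\\
B&(7,3,1,0)&b_2=(7,3,2,0)&b_3=(7,4,1,0)&\\
C&(0,5,2,1)&c_1=(1,5,2,4)&c_2=(2,5,2,3)&c_3=(2,5,4,1)\\
 &         &c_4=(1,5,5,1)&c_5=(0,5,6,1)&\\
D&(4,0,4,3)&d_3=(4,0,4,4)&d_4=(4,0,5,3)&\\
E&(0,1,5,5)&e_2=(0,1,5,6)&e_4=(0,2,5,5)&
\end{array}
\]
Each block satisfies $|u_S|=13-|S|$.

\begin{lemma}\label{lem:sparse}
The configuration $K^*$ is sparse.
\end{lemma}
\begin{proof}
We first check that every nonempty subset $R$ of a block $S$ satisfies
\begin{equation}\label{eq:inner}
\Big|\bigwedge R-u_S\Big|\leqslant|S|-|R|.
\end{equation}
This is clear for blocks of two points. The points of $C-u_C$ are, in order,
\[(1,0,0,3),\quad(2,0,0,2),\quad(2,0,2,0),\quad(1,0,3,0),\quad(0,0,4,0).\]
They are distinct, so \eqref{eq:inner} holds when $|R|\leqslant2$. For $R=\{c_3,c_4,c_5\}$ its left side is $2$. Any other $R$ with $|R|\geqslant3$ meets both $\{c_1,c_2\}$ and $\{c_3,c_4,c_5\}$, so only the first coordinate contributes. That coordinate is at most $1$, and it is $0$ when $R=C$. So \eqref{eq:inner} holds.

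Now let $R\subseteq K^*$ be nonempty, and let $\mathcal F$ be the family of blocks that it meets. Coordinatewise,
\[\bigwedge R\leqslant\bigwedge_{S\in\mathcal F}u_S+\sum_{S\in\mathcal F}\Big(\bigwedge(R\cap S)-u_S\Big).\]
By \eqref{eq:inner}, it is enough to prove
\begin{equation}\label{eq:outer}
\Big|\bigwedge_{S\in\mathcal F}u_S\Big|\leqslant13-\sum_{S\in\mathcal F}|S|.
\end{equation}
For one block this is an equality. For two blocks the left side is
\[
\begin{array}{cccccc|cccc}
AB&AD&AE&BD&BE&DE&AC&BC&CD&CE\\\hline
3&4&6&5&2&7&3&4&3&4
\end{array}
\]
For two or three blocks, the right side is at least $7$ if $C\notin\mathcal F$ and at least $4$ if $C\in\mathcal F$, so the table suffices. For four blocks, the left side is at most $1$ and the right side at least $2$. For five blocks, both sides vanish.
\end{proof}

\subsection{No acyclic system realizes it}

\begin{prop}\label{prop:none}
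No acyclic system on thirteen elements has image $K^*$ under $\Gamma$.
\end{prop}
\begin{proof}
Suppose that one does, and identify its elements with their positions. All five blocks are tight. We use the sets $A_i,B_i,C_i,D_i,E_i$ of Lemma~\ref{lem:tight}, whose sizes are given by the column $u_S$ of the table. In particular
\[A_3=B_4=C_1=D_2=E_1=\varnothing.\]
We repeatedly use the following consequence of \eqref{eq:rules}. If a point $y$ of a block $S'$ lies in $S_i$, then $S_i$ contains $S'_i$, and also every point of $S'$ that $y$ sees in direction $i$.

\medskip\noindent\emph{Inside the blocks.}
A point $x$ of a block $S$ sees exactly $v_x(i)-u_S(i)$ points of $S$ in direction $i$. So in $A$, $B$, $D$ and $E$, each point is seen by its partner in the direction given by its subscript. For example, $a_2$ sees $a_1$ in direction $1$, and $a_1$ sees $a_2$ in direction $2$. In $C$, the same count together with \eqref{eq:trans} shows that
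\begin{itemize}
\item $c_1$ sees $c_2$ in direction $4$, and $c_2$ sees $c_1$ in direction $1$;
\item $c_3$ sees $c_4$ and $c_5$ in direction $1$, and both see $c_3$ in direction $3$.
\end{itemize}

\noindent\emph{Between the blocks.}
The inequality in \eqref{eq:rules} gives
\[
\begin{array}{lll}
A_1\subseteq\{c_5,e_2,e_4\},& A_2\subseteq\{d_3,d_4,e_2\},& E_2\subseteq D,\\
B_2\subseteq\{a_2\}\cup D\cup E,& B_3\subseteq A,& D_1\cap B=\varnothing,\\
C_3\subseteq\{a_1,a_2,b_3\},& C_4\subseteq B,&\\
D_3\subseteq A\cup B\cup\{c_1,c_2\},& D_4\subseteq B\cup\{c_3,c_4,c_5\}.&
\end{array}
\]
The sets $A_1$, $B_3$, $C_4$ and $E_2$ are singletons. We record three consequences.
\begin{enumerate}
\item[(a)] We have $E\subseteq D_1$, since $E$ misses $D_3$ and $D_4$. As $|D_4|=3$, the set $D_4$ meets $C$, so $C_4\subseteq D_4$. As $|D_3|=4$, the set $D_3$ must then meet $C$ too, so $C_3\subseteq D_3$.
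\item[(b)] We have $d_3\notin E_4$ and $d_4\notin E_3$. Otherwise both points of $D$ would lie in that set, and $E_2$ would be empty.
\item[(c)] The set $A_1$ is $\{e_2\}$ or $\{e_4\}$. Indeed $c_5\in E_4$, because its third coordinate excludes $E_3$. If $A_1=\{c_5\}$, then $e_4\in A_4$, and so $c_5\in E_4\subseteq A_4$, which is absurd. Moreover:
\begin{itemize}
\item if $A_1=\{e_2\}$, then $A_2=D$ and $e_4\in A_4$;
\item if $A_1=\{e_4\}$, then $e_2\notin A_4$, as $e_2$ sees $e_4$ in direction $4$, and so $A_2=\{e_2\}\cup E_2$.
\end{itemize}
\end{enumerate}
We now go around the blocks in the order $C,D,E,A,B$, once for each value of $C_4$.

\medskip\noindent\textbf{Case 1: $C_4=\{b_2\}$.}

\emph{Block $C$.} Since $b_3$ sees $b_2$ in direction $2$, we have $b_3\notin C_2$. So $b_3\in C_3$ and $C_3=\{b_3\}\cup B_3$. The point of $A$ outside $B_3$ lies in $C_2$. It is not $a_1$, which would bring $a_2$ into $C_2$. Hence $B_3=\{a_1\}$ and $C_3=\{a_1,b_3\}$.

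\emph{Block $D$.} By (a), $a_1,b_3\in D_3$ and $b_2\in D_4$. Since $a_2$ sees $a_1$ in direction $1$, we have $a_2\notin D_1$, so $a_2\in D_3$. Thus one of $c_1,c_2$ is in $D_3$ and the other is in $D_1$. As $c_2$ sees $c_1$ in direction $1$, we get $D_3=\{a_1,a_2,b_3,c_2\}$.

\emph{Block $E$.} If $d_3\in E_3$, then $E_3=\{d_3\}\cup D_3$, because $|E_3|=5$. Then $c_1\in E_4$ and $c_2\in E_3$, although $c_1$ sees $c_2$ in direction $4$. So $d_3\notin E_3$. By (b), $E_2=\{d_3\}$ and $d_4\in E_4$.

\emph{Block $A$.} If $A_1=\{e_2\}$, then (c) gives both $d_4\in A_2$ and $d_4\in E_4\subseteq A_4$. So $A_1=\{e_4\}$ and $A_2=\{e_2,d_3\}$.

\emph{Block $B$.} As $B_3=\{a_1\}$, we have $a_2\notin B_1$, so $a_2\in B_2$. Since $|B_2|=3$, this gives $B_2=\{a_2,e_2,d_3\}$. Then $d_4\in B_1$, so $E\subseteq D_1\subseteq B_1$ by (a). This contradicts $e_2\in B_2$.

\medskip\noindent\textbf{Case 2: $C_4=\{b_3\}$.}

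\emph{Block $C$.} Here $C_3=A$ and $b_2\in C_2$. So $B_2\subseteq C_2$ misses $A$, and one point of $A$ is in $B_1$ while the other is in $B_3$. As $a_2$ sees $a_1$ in direction $1$, we get $a_1\in B_1$ and $B_3=\{a_2\}$.

\emph{Block $D$.} By (a), $b_3\in D_4$. Since $b_2$ sees $b_3$ in direction $3$, we have $b_2\notin D_3$, so $b_2\in D_4$. Thus one of $c_3,c_4,c_5$ is in $D_4$ and the other two are in $D_1$. As $c_3$ sees $c_4$ and $c_5$ in direction $1$, we get $D_4=\{b_2,b_3,c_3\}$.

\emph{Block $E$.} If $d_4\in E_4$, then $b_2,b_3,c_3\in E_4$. The points $c_4$ and $c_5$ see $c_3$ in direction $3$, so they are not in $E_3$, and they are in $E_4$ as well. This makes six points, whereas $|E_4|=5$. So $d_4\notin E_4$, and $E_2=\{d_4\}$ by (b).

\emph{Block $A$.} If $A_1=\{e_4\}$, then $A_2=\{e_2,d_4\}$ by (c). Then $d_3\in A_4$, which brings $d_4$ into $A_4$. So $A_1=\{e_2\}$.

\emph{Block $B$.} From $a_1\in B_1$ we get $e_2\in B_1$. As $a_2\in B_3$ and $|B_2|=3$, it follows that $B_2=\{d_3,d_4,e_4\}$. But $e_4$ sees $e_2$ in direction $2$, so $e_2\in B_2$, a contradiction.
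\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Lemma~\ref{lem:sparse} and Proposition~\ref{prop:none} settle the case $n=13$, $d=4$.

Given a counterexample $K$ of size $n$, let $K'=(K+\eps_1)\cup\{n\eps_2\}$. For nonempty $R\subseteq K$, the minimum of $R+\eps_1$ has sum at most $n+1-|R|$. Adding $n\eps_2$ to this set kills the first coordinate of the minimum, so the sum drops to at most $n-|R|$. Hence $K'$ is sparse. In a system with image $K'$, only the element $z$ at $n\eps_2$ has first coordinate $0$. For any other $x$, an element of $U_1(x)$ with least first coordinate has first coordinate $0$ by \eqref{eq:trans}, so $z\in U_1(x)$. Deleting $z$ then gives a system with image $K$, which is impossible. This covers all $n\geqslant13$.

For $d>4$, append zero coordinates, which preserves sparsity. In a system realizing the padded configuration, each element sees all others in directions at most $4$. Keeping only the orders $<_{ij}$ with $i,j\leqslant4$ would realize the original configuration.

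The statement on subdivisions follows from Theorem~\ref{thm:AC}.
\end{proof}

\subsection{Configurations that fill}

One could still hope to extend the bijection of \cite{Sch25} by keeping only the configurations that fill. This fails too, for a simpler reason.

\begin{prop}
Let $d\geqslant4$, and let $\mathcal C$ be a class of acyclic systems closed under deleting elements. If $\Gamma(\mathcal C)$ contains every configuration of size $3$ that fills, then $\Gamma$ is not injective on $\mathcal C$.
\end{prop}
\begin{proof}
The points $x=\eps_2+\eps_4$, $y=\eps_1+\eps_3$ and $z=\eps_1+\eps_2$ generate all the points $\eps_1+\eps_i$ and $\eps_2+\eps_i$, and then all of $T_{3,d}$. Take a system of $\mathcal C$ with these positions. By \eqref{eq:trans}, $x$ sees $y$ in direction $2$ and $z$ in direction $4$, while $y$ sees $x$ in direction $1$ and $z$ in direction $3$. Hence $y<_{34}z<_{34}x$. Deleting $z$ leaves a system of $\mathcal C$ with $v_x=\eps_2$, $v_y=\eps_1$ and $y<_{34}x$.

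The same argument with $\eps_3$ and $\eps_4$ exchanged gives a system of $\mathcal C$ with the same positions and $x<_{34}y$. The two systems are not isomorphic.
\end{proof}

\section{Discussions}\label{sec:discu}

\paragraph{Smaller counterexamples.}
The spread-out simplices conjecture holds for all $n$ exactly when $d\leqslant3$. We do not claim that $13$ is the least size at which it fails. It holds for $n\leqslant3$ \cite{AC13}, and we leave the range $4\leqslant n\leqslant12$ open.

\paragraph{The image of $\Gamma$.}
For $d\geqslant4$, sparsity no longer describes the configurations that come from acyclic systems or from fine mixed subdivisions. We do not know whether these two sets of configurations coincide, or whether either can be recognized in polynomial time.

\paragraph{Random sampling.}
By Theorem~\ref{thm:count}, drawing uniform configurations until one is sparse takes fewer than two trials on average when $n$ is large. Applying $K\mapsto\Ps(\loz_K)$ then gives an exactly uniform element of $Av_n((12,12),(4132,2431))$ in expected polynomial time. This may help in studying the limit shape of the class.

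\end{document}
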